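\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\alt}{\widetilde{\mathbf 1}}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_Q}
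\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{An asymptotic formula for totally symmetric plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wright found the asymptotic number of plane partitions of $n$ in 1931. Three of the four symmetry classes that are defined by permuting the coordinate axes have product generating functions, and can be treated in the same way. No such product is known for the fourth class, the totally symmetric plane partitions.

We prove an asymptotic formula for the number of totally symmetric plane partitions of $n$, with all constants in closed form. The proof rests on an exact factorization of the generating function into an infinite product and a Fredholm determinant. The determinant is bounded above and below, and its limit at $q=1$ is expressed through the Dirichlet $L$-value $L(2,\chi_{-3})$.
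\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{S:intro}

A \emph{plane partition} is a finite order ideal $\varpi$ in $\N^3$, where $\N=\{1,2,\dots\}$. Its \emph{volume} $|\varpi|$ is its number of cells. MacMahon proved that the number $pp(n)$ of plane partitions of volume $n$ has the generating function
\[
\sum_{n\ge0}pp(n)q^n=\prod_{n\ge1}\frac1{(1-q^n)^n}.
\]
Although this product is not modular, Wright was able to obtain an analogue of the Hardy--Ramanujan formula from its behavior near $q=1$. Throughout the paper we write
\[
N:=\frac{n}{2\zeta(3)}.
\]

\begin{theorem*}[Wright \cite{Wr}]
As $n\to\infty$,
\begin{equation}\label{E:Wright}
pp(n)\sim\frac{e^{\zeta'(-1)}}{\sqrt{12\pi\zeta(3)}}\,N^{-\frac{25}{36}}\exp\left(3\zeta(3)N^{\frac23}\right).
\end{equation}
\end{theorem*}

The group $S_3$ acts on plane partitions by permuting the coordinates. A plane partition is \emph{symmetric} if it is fixed by the interchange of the first two coordinates, \emph{cyclically symmetric} if it is fixed by the $3$-cycles, and \emph{totally symmetric} if it is fixed by all of $S_3$. The history of these classes is surveyed in \cite{Kr,St86}. The volume generating function of the symmetric class is a classical infinite product \cite[Section 7.20]{EC2}. For the cyclically symmetric class, Mills, Robbins, and Rumsey proved the following conjecture of Macdonald.

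\begin{theorem*}[Mills--Robbins--Rumsey \cite{MRR}]
The sum of $q^{|\varpi|}$ over the cyclically symmetric plane partitions contained in $[1,L]^3$ is
\begin{equation}\label{E:MRR}
\prod_{i=1}^L\frac{1-q^{3i-1}}{1-q^{3i-2}}\prod_{1\le i\le j\le L}\frac{1-q^{3(L+i+j-1)}}{1-q^{3(2i+j-1)}}.
\end{equation}
\end{theorem*}

These three classes are therefore within reach of the methods of Wright and Meinardus \cite{Me} for infinite products. The totally symmetric class is different. Stembridge \cite{Ste95} counted its members in a box, and Koutschan, Kauers, and Zeilberger \cite{KKZ}, using a reduction of Okada \cite{Ok}, proved the product formula that Andrews and Robbins had conjectured. That formula, however, counts the $S_3$-orbits of cells. Orbits have size $1$, $3$, or $6$, so their number does not determine the volume.

Let $t(n)$ denote the number of totally symmetric plane partitions of volume $n$, and set
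\[
T(q):=\sum_{n\ge0}t(n)q^n=1+q+q^4+2q^7+q^8+2q^{10}+q^{11}+\cdots .
\]
No product formula for $T(q)$ is known, and to our knowledge no asymptotic formula for $t(n)$ has been proved. The limit shape of plane partitions \cite{CK,OR} suggests that $\log t(n)\sim\frac16\log pp(n)$, but it gives no information on the lower order terms. Our main result is the full analogue of \eqref{E:Wright}. We write $L(2,\chi_{-3})=1-2^{-2}+4^{-2}-5^{-2}+\cdots$.

\begin{theorem}\label{T:main}
As $n\to\infty$,
\[
t(n)\sim\gamma\,N^{-\frac{137}{216}}\exp\left(\frac{\zeta(3)}2N^{\frac23}+\frac{\pi^2}8N^{\frac13}\right),
\]
where
\[
\gamma:=\frac{2^{-\frac74}\,3^{-\frac{10}9}}{\sqrt{\pi\zeta(3)}}
\left(\frac{\Gamma(\frac13)}{\Gamma(\frac23)}\right)^{\frac13}
\exp\left(\frac{\zeta'(-1)}6+\frac{5\sqrt3}{4\pi}L(2,\chi_{-3})-\frac{\pi^4}{128\zeta(3)}\right)\approx0.0501 .
\]
\end{theorem}

Two consequences are immediate.

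\begin{corollary}\label{C:main}
\ \begin{enumerate}
\item As $n\to\infty$, we have $t(n+1)\sim t(n)$.
\item As $n\to\infty$, we have $\log t(n)-\frac16\log pp(n)\sim\frac{\pi^2}8N^{\frac13}$. In particular, $t(n)^6>pp(n)$ for all sufficiently large $n$.
\end{enumerate}
\end{corollary}

\begin{remarks*}
{\it 1.} The first part of the corollary is not visible in the tables, where $t(n)$ depends strongly on $n$ modulo $3$. For example, $t(76)=47$, $t(77)=262$, and $t(78)=136$ \cite{OEIS}, while the main term at $n=77$ is about $120$.

\noindent{\it 2.} Our proof does not provide an error term in Theorem \ref{T:main}.
\end{remarks*}

We deduce Theorem \ref{T:main} from a comparison between $T(q)$ and an infinite product. With $(a;q)_n:=\prod_{j=0}^{n-1}(1-aq^j)$, define for $0<q<1$
\begin{equation}\label{E:G}
G(q):=\left(\frac{(-q^3;q^6)_\infty(q^4;q^6)_\infty}{(q^3;q^6)_\infty(q^2;q^6)_\infty}
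\prod_{k\ge1}\frac1{(1-q^{6k})^{\lfloor (k+1)/3\rfloor}}\right)^{\frac12}.
\end{equation}

\begin{theorem}\label{T:gen}
\ \begin{enumerate}
\item There are absolute constants $c_1,c_2>0$ such that $c_1\le T(q)/G(q)\le c_2$ for all $0<q<1$.
\item We have
\[
\lim_{q\to1^-}\frac{T(q)}{G(q)}=\exp\left(\frac1\pi\int_0^{\frac\pi3}\frac{\theta\,d\theta}{\sin\theta}\right)
=3^{-\frac16}\exp\left(\frac{5\sqrt3}{4\pi}L(2,\chi_{-3})\right).
\]
\item If $\omega$ is a primitive cube root of unity, then $T(\omega q)=o(T(q))$ as $q\to1^-$.
\end{enumerate}
\end{theorem}

As in the work of Okada and Stembridge, we begin by writing $T(q)$ as the sum of all minors of a matrix $A$. The new step is to pass to the singular vectors of $A$. The minors of $AA^TA$ are Schur functions, and it follows that these vectors are eigenvectors of Hankel operators; the operators are the ones attached to the Schur measure in \cite{BO,OR}. A Hankel matrix anticommutes with the matrix $(\sgn(a-b))$ up to finite rank. Identities of this kind are familiar from the orthogonal ensembles of random matrix theory \cite{Bo,FS}. Here they turn the sum of minors into a Cauchy determinant, which we can estimate without locating any individual eigenvalue.

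This argument applies only on rays through the cube roots of unity. To reach the coefficients, we obtain bounds on short arcs from the RSK correspondence, and dispose of the rest of the circle by monotonicity. The last step is a Tauberian argument in the manner of Ingham \cite{In}. See \cite[Section 5]{BM} for its use, together with a combinatorial injection, on another nonmodular series.

The paper is organized as follows. Section \ref{S:exact} contains the exact formula for $T(q)$. In Section \ref{S:asymp} we study this formula as $q\to1^-$ and prove Theorem \ref{T:gen}. In Section \ref{S:circle} we apply the Circle Method and prove Theorem \ref{T:main}. The limiting determinant is evaluated in the Appendix.

\section{An exact formula}\label{S:exact}

From now on we set
\[
Q:=q^6=e^{-h},\qquad h>0 .
\]
In this section $q$ is fixed, and implied constants may depend on it. Matrices are indexed by the nonnegative integers. For a Laurent series $f=\sum f_kw^k$ we write $H(f):=(f_{a+b+1})$ and $W(f):=(f_{a-b})$ for the Hankel and Toeplitz matrices.

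\subsection{Statement of the formula}
Let
\[
\phi(w):=\frac{(Q^{1/2}/w;Q)_\infty}{(Q^{1/2}w;Q)_\infty},\qquad H:=H(\phi).
\]
The coefficients of $\phi$ are real and satisfy $\phi_k\ll Q^{|k|/2}$, so $H$ is self-adjoint and of trace class. Moreover, $\phi(w)\phi(1/w)=1$ and $\phi(\pm1)=1$. For $-1<x<1$ define
\[
v(x):=\sqrt{\frac{1+x}{1-x}},\qquad\alpha(x):=\arcsin x,\qquad\beta(x):=\arctan\sqrt[3]{\tan\alpha(x)},
\]
with the real cube root. For $z\in\C$ set
\[
\sfa_z:=\cos\alpha\cos\beta+z\sin\alpha\sin\beta,\qquad
\sfb_z:=z\cos\alpha\sin\beta-\sin\alpha\cos\beta .
\]
Functions of $x$ are identified with the corresponding multiplication operators. Finally, let $d(\varpi)$ be the number of cells of the form $(i,i,i)$ in $\varpi$, and put
\[
T(z;q):=\sum_{\varpi\text{ totally symmetric}}z^{d(\varpi)}q^{|\varpi|}.
\]
Since $|\varpi|\equiv d(\varpi)\pmod3$, we have $T(z;q)=T(zq)$ if $z^3=1$.

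\begin{theorem}\label{T:exact}
The nonzero eigenvalues $\lambda_1,\lambda_2,\dots$ of $H$ lie in $(-1,1)$, and there is a finite positive measure $\mu$ on the set of these eigenvalues such that
\begin{equation}\label{E:B}
B(\xi):=\prod_m\frac{\xi+\lambda_m}{\xi-\lambda_m}=1+\int\frac{d\mu(x)}{\xi-x}.
\end{equation}
The operator
\[
(Jp)(x):=\int\frac{p(x')}{x+x'}\,d\mu(x')
\]
is a self-adjoint involution of $L^2(\mu)$, and $J1=1$. If $R:=(1+x)^{-\frac12}J(1-x)^{\frac12}$, then
\begin{equation}\label{E:exact}
T(z;q)=G(q)\det(\sfa_z+\sfb_zR).
\end{equation}
\end{theorem}

\subsection{Generating functions}
Let $s_\nu$ denote the Schur function $s_\nu(Q^{1/2},Q^{3/2},\dots)$, which is positive. The identities of Cauchy and Littlewood \cite[Sections I.4 and I.5]{Mac} give
\[
\cP:=\sum_\nu s_\nu^2=\prod_{k\ge1}\frac1{(1-Q^k)^k},\qquad
\cS:=\sum_\nu s_\nu=\left(\frac{(-Q^{1/2};Q)_\infty}{(Q^{1/2};Q)_\infty}\,\cP\right)^{\frac12}.
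\]
Let $\cC$ be the sum of $q^{2|\varpi|}$ over all cyclically symmetric $\varpi$. Letting $L\to\infty$ in \eqref{E:MRR}, we find that
\begin{equation}\label{E:GSCP}
G(q)=\cS\sqrt{\cC/\cP}.
\end{equation}
Define the matrices
\[
A:=\left(q^{1+3a+3b^2}\qbin ab\right)_{a,b\ge0},\qquad C:=AA^TA .
\]
Below, $I$ and $I'$ run over finite sets of nonnegative integers with $|I|=|I'|$, and $A_{I,I'}$ is the corresponding submatrix.

\begin{lemma}\label{L:minors}
The minors of $A$ are nonnegative, and
\[
T(z;q)=\sum_{I,I'}z^{|I|}\det A_{I,I'},\qquad\cC=\sum_{I,I'}(\det A_{I,I'})^2 .
\]
In both sums, the condition $I,I'\subset\{0,\dots,L-1\}$ corresponds to $\varpi\subset[1,L]^3$. Furthermore, $\det C_{I,I'}=s_\nu$, where $\nu$ has Frobenius coordinates $(I\,|\,I')$.
\end{lemma}

\begin{proof}
The first two formulas come from the standard lattice path encoding (cf.\ \cite{Ok,Ste90}); we check the weights. Suppose that $\varpi$ is cyclically symmetric. For $1\le r\le d(\varpi)$, its $r$-th \emph{shell} consists of the cells with smallest coordinate $r$. The shell is determined by the partition
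\[
\nu^{(r)}:=\{(i,j)\in\N^2:(i+r-1,j+r-1,r)\in\varpi\}.
\]
Its Frobenius coordinates $(a_0,\dots,a_k\,|\,b_0,\dots,b_k)$ satisfy $a_0=b_0$, and the shell has
\[
3a_0+1+3\sum_{i=1}^k(a_i+b_i+1)
\]
cells. The only further condition is that $\nu^{(r+1)}$ fits inside $\nu^{(r)}$ with its first row and column removed. Total symmetry means that every $\nu^{(r)}$ is self-conjugate.

Encode $a_0>\dots>a_k$ by the path from $(0,a_0)$ to $(k,0)$ with steps $(0,-1)$ and $(1,-1)$ whose diagonal steps end at the heights $a_1,\dots,a_k$. Give it the weight $q^{3a_0+1}\prod_{i\ge1}q^{6a_i+3}$. The paths from $(0,a)$ to $(b,0)$ then have total weight $A_{ab}$. If $a_i'$ are the arms of the next shell, the nesting condition reads $a_i'\le a_{i+1}$, and this says exactly that the paths are disjoint. Thus a totally symmetric $\varpi$ is a family of disjoint paths of weight $q^{|\varpi|}$. A cyclically symmetric $\varpi$ is a pair of such families with the same endpoints, of total weight $q^{2|\varpi|}$. The Lindstr\"om--Gessel--Viennot lemma gives the assertions about $A$.

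By the $q$-Vandermonde sum, $(AA^T)_{ac}=Q^{\frac13+\frac{a+c}2}\qbin{a+c}a$. The $q$-binomial theorem then gives
\[
C_{ab}=Q^{\frac{a+(b+1)^2}2}\qbin{a+b}a\sum_{k\ge0}Q^k\qbin{a+b+k}k
=\frac{Q^{\frac{a+(b+1)^2}2}}{(Q;Q)_a(Q;Q)_b(1-Q^{a+b+1})}.
\]
This is $s_{(a|b)}$ by the hook formula, and Giambelli's formula \cite[Section I.3]{Mac} finishes the proof.
\end{proof}

\subsection{Hankel operators}
Write $\one:=(1,1,\dots)^T$, $D:=\mathrm{diag}((-1)^a)$, and $\alt:=D\one$.

\begin{lemma}\label{L:Hankel}
Let $Y$ be a real Hankel matrix with exponentially decaying entries.
\begin{enumerate}
\item Suppose that $u_1,\dots,u_k\in\ell^1$ are real eigenvectors of $Y$ whose eigenvalues $x_1,\dots,x_k$ are nonzero and have distinct absolute values. Then
\[
\sum_{a_1<\dots<a_k}\det\big(u_i(a_j)\big)=\prod_i\langle\one,u_i\rangle\prod_{i<j}\frac{x_i-x_j}{x_i+x_j}.
\]
\item For large $|\xi|$,
\[
\frac{\det(1+Y/\xi)}{\det(1-Y/\xi)}=1+2\sum_{k\ge1}\xi^{-k}\,\one^TY^k\alt .
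\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Y_{ab}=y_{a+b}$ and $g:=Y\one$, so that $g_a=\sum_{k\ge a}y_k$. Let $E_{ab}:=1+\sgn(a-b)$. Then $(YE)_{ab}=y_{a+b}+2g_{a+b+1}$ and $(EY)_{ab}=y_{a+b}+2g_b-2g_{a+b}$. Therefore
\begin{equation}\label{E:anti}
YE+EY=2\,\one g^T .
\end{equation}
With $p_i:=\langle\one,u_i\rangle$, this gives $(x_i+x_j)\langle u_i,Eu_j\rangle=2x_jp_ip_j$, and hence
\[
\sum_{a<b}\big(u_i(a)u_j(b)-u_i(b)u_j(a)\big)=p_ip_j-\langle u_i,Eu_j\rangle=p_ip_j\frac{x_i-x_j}{x_i+x_j}.
\]
By the minor summation formula \cite{Ok,Ste90}, the sum in (1) is the Pfaffian of this matrix, bordered by the $p_i$ if $k$ is odd. Now apply Schur's identity $\mathrm{Pf}\big(\frac{x_i-x_j}{x_i+x_j}\big)=\prod_{i<j}\frac{x_i-x_j}{x_i+x_j}$, with $x_{k+1}=0$ if $k$ is odd.

For (2), use the norm $(\sum_ar^{2a}|f(a)|^2)^{1/2}$ with $r<1$ close to $1$. On the resulting space $Y$ is of trace class, with the same Fredholm determinant, and $g^T$ is a bounded functional. The shift $S$ has norm $r$, so $E=(1+S)(1-S)^{-1}$ is invertible. Since $E\alt=\one$, equation \eqref{E:anti} gives $E^{-1}YE=-Y+2\,\alt g^T$. The formula for the determinant of a rank one perturbation yields the claim.
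\end{proof}

\begin{proof}[Proof of Theorem \ref{T:exact}]
Write the singular value decomposition of $C$ as $\sum_m\sigma_mu_mu_m'^{\,T}$, so that $A=\sum_m\sigma_m^{1/3}u_mu_m'^{\,T}$. By Lemma \ref{L:minors}, each exterior power of the compact operator $CC^T$ has strictly positive entries. By the Perron--Frobenius theorem, its largest eigenvalue is simple and has a positive eigenvector. Thus $\sigma_1>\sigma_2>\dots>0$. Moreover, for each $k$, all coordinates of $u_1\wedge\dots\wedge u_k$ and of $u_1'\wedge\dots\wedge u_k'$ have one and the same strict sign.

We next identify the singular vectors. Let $\psi(w):=1/(Q^{1/2}w;Q)_\infty$, the generating function of the complete symmetric functions in our specialization, and let $W:=W(\phi)$. Comparing coefficients gives
\[
CD=H(\psi)W(1/\psi)^T,\qquad H=H(\psi)W(1/\psi),\qquad W=W(1/\psi)^TW(\psi),
\]
where the first identity is the expansion of a hook Schur function into complete and elementary symmetric functions. Hence $W$ is invertible and $CDW^T=H$. The relations $\sum_{k\in\Z}\phi_{a-k}\phi_{c-k}=\delta_{ac}$, for $c\ge0$ and for $c<0$, read
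\[
WW^T=1-H^2,\qquad WH(\phi(1/w))=-HW .
\]
It follows that $\|H\|<1$ and $CC^T=H^2(1-H^2)^{-1}$. As the $\sigma_m$ are distinct, we have $Hu_m=\lambda_mu_m$ with $\sigma_m=|\tan\alpha(\lambda_m)|$, and these are all the nonzero eigenvalues of $H$. Furthermore,
\[
u_m'=\sigma_m^{-1}C^Tu_m=\frac{\sgn(\lambda_m)}{\sqrt{1-\lambda_m^2}}\,DW^Tu_m .
\]
So $u_m'$ is an eigenvector of the Hankel matrix $-DH(\phi(1/w))D$, with the same eigenvalue $\lambda_m$.

The $a$-th rows of both Hankel matrices have norm $\ll Q^{a/2}$. Therefore $\lambda_m\ll Q^{m/2}$, and the $\ell^1$-norms of $u_m$ and $u_m'$ are $\ll1+\log(1/|\lambda_m|)$. This makes all of the following rearrangements absolutely convergent.

Put $\mu_m:=2\lambda_m\langle\one,u_m\rangle\langle\alt,u_m\rangle$, and let $\mu$ have mass $\mu_m$ at $\lambda_m$. Then \eqref{E:B} follows from Lemma \ref{L:Hankel} (2). Since $\phi(-1)=1$, we have $W\alt=\alt+H\alt$, and so
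\[
\langle\one,u_m'\rangle=\sgn(\lambda_m)\,v(\lambda_m)\langle\alt,u_m\rangle .
\]
Expand each minor of $A$ by the Cauchy--Binet formula, and apply Lemma \ref{L:Hankel} (1) to the $u_m$ and to the $u_m'$. With $f:=zv\tan\beta$, the result is
\begin{equation}\label{E:soliton}
T(z;q)=\sum_{\mathcal M}\prod_{m\in\mathcal M}\frac{f(\lambda_m)\mu_m}{2\lambda_m}
\prod_{\substack{m,m'\in\mathcal M\\m<m'}}\left(\frac{\lambda_m-\lambda_{m'}}{\lambda_m+\lambda_{m'}}\right)^2,
\end{equation}
where $\mathcal M$ runs over the finite subsets of $\N$. For $z=1$, the term $\mathcal M=\{1,\dots,k\}$ is positive for every $k$, by the sign property above. Hence all $\mu_m$ are positive.

The equation $B(-\lambda_m)=0$ says that $J1=1$. By partial fractions, the functions $(\lambda_m+x)^{-1}$ are then orthogonal in $L^2(\mu)$. Their squared norms are $-B'(-\lambda_m)=1/\mu_m$, because $B(-\xi)=1/B(\xi)$. Thus the symmetric matrix $\big(\sqrt{\mu_m\mu_{m'}}/(\lambda_m+\lambda_{m'})\big)$ of $J$ has orthonormal rows, and $J^2=1$. By Cauchy's determinant formula, \eqref{E:soliton} becomes
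\[
T(z;q)=\det(1+fJ).
\]
The same calculation with $C$ in place of $A$ gives $\cS=\det\big(1+\frac x{1-x}J\big)$.

Finally, let $\Pi p:=\int p\,d\mu$, regarded as a constant function. Then
\begin{equation}\label{E:JX}
Jx+xJ=\Pi,\qquad JxJ=\Pi-x .
\end{equation}
It follows that $\mathcal N:=x(J-1)$ satisfies $\mathcal N^2=0$, so $\det(1\pm\mathcal N)=1$. Since $1+\frac x{1-x}J=(1-x)^{-1}(1+\mathcal N)$, we get $\cS=\prod_m(1-\lambda_m)^{-1}$. We also have
\[
\cP=\det(1+CC^T)=\prod_m\frac1{1-\lambda_m^2},\qquad\cC=\det(1+AA^T)=\prod_m\frac1{\cos^2\beta(\lambda_m)} .
\]
Hence $\det(v/\cos\beta)=G(q)$ by \eqref{E:GSCP}. Using \eqref{E:JX} once more,
\[
(1+fJ)(1-\mathcal N)=1+x+fx+\big(f(1-x)-x\big)J=\frac v{\cos\beta}\left(\sfa_z+\frac{\sfb_z}vJ\right).
\]
The last factor is conjugate to $\sfa_z+\sfb_zR$ by $(1-x)^{1/2}$, which proves \eqref{E:exact}.
\end{proof}

\section{Asymptotic behavior of the generating function}\label{S:asymp}

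The determinant in \eqref{E:exact} depends on $q$ only through the measure $\mu$. We first find the limit of $\mu$, and then show that the determinant follows it. From here on, implied constants are independent of $h$, and $\|\cdot\|_1$ denotes the trace norm.

\subsection{The limiting measure}
Let $\Gamma_0$ and $\Gamma_1$ be the open arcs of the unit circle on which $|1-w|<1$ and $|1-w|>1$, respectively.

\begin{lemma}\label{L:osc}
Let $\chi$ be a fixed smooth function on the unit circle. If it is supported in $\Gamma_0$, then $\sum_{k\le0}(1+|k|)|(\chi\phi)_k|\to0$ as $h\to0$. If it is supported in $\Gamma_1$, the same holds for the sum over $k\ge0$.
\end{lemma}

\begin{proof}
Put $l(u):=\log|1-e^{-u+i\theta}|$ and $u_j:=(j+\frac12)h$. For $y>0$ write $2y=mh+r$ with $m\in\Z$ and $0\le r<h$. Then
\[
\log\big|\phi(e^{i\theta-y})\big|=\sum_{0\le j<m}l(u_j-y)+\sum_{j\ge0}\big(l(u_j+y-r)-l(u_j+y)\big).
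\]
The second sum involves increments of $l$ over disjoint subintervals of $[0,\infty)$. The total decrease of $l$ on $[0,\infty)$ is at most $\log2$. If $e^{i\theta}\in\Gamma_1$, so is the total increase. On the support of $\chi$, and for $|u|$ at most some fixed $y_0>0$, we have $l(u)\le-c$ in the first case and $l(u)\ge c$ in the second, with $c>0$. Since $\phi(1/w)=1/\phi(w)$, we obtain
\[
\big|\phi(e^{i\theta\mp y})\big|\ll e^{-2cy/h}\qquad(0\le y\le y_0),
\]
with the upper sign in the first case and the lower sign in the second.

Extend $\chi$, as a function of $\theta$, to $\theta+iy$ by its Taylor polynomial of degree two, and multiply by a cutoff supported in $|y|<y_0$. The $\bar\partial$-derivative of the extension is $O(y^2)$. For $k$ of the stated sign, Stokes' theorem now gives
\[
(\chi\phi)_k\ll\int_0^{y_0}y^2e^{-(2c/h+|k|)y}\,dy\ll\left(\frac1h+|k|\right)^{-3}.\qedhere
\]
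\end{proof}

\begin{proposition}\label{P:measure}
As $h\to0$, the measure $\mu$ converges weakly to $d\mu_\infty:=\frac1\pi v(x)\,dx$ on $[-1,1]$.
\end{proposition}

\begin{proof}
We will show that
\begin{equation}\label{E:half}
\Tr H^{2k+1}\to\tfrac12\qquad(k\ge0).
\end{equation}
The expansion of $B(\xi)$ at infinity then converges coefficientwise to that of
\begin{equation}\label{E:Binf}
\sqrt{\frac{\xi+1}{\xi-1}}=1+\int\frac{d\mu_\infty(x)}{\xi-x}.
\end{equation}
So all moments converge, which suffices.

On $L^2$ of the unit circle, let $P$ be the projection onto the span of the $w^k$ with $k\ge0$, and let $(\Phi f)(w):=\phi(w)w^{-1}f(1/w)$. Then $\Phi$ is a unitary involution, and $H=P\Phi P$. By Lemma \ref{L:osc}, $\phi^{-1}P\phi$ converges strongly to multiplication by the indicator of $\Gamma_0$. Therefore $\Phi P\Phi$ converges strongly. The term $k=0$ of the same lemma shows that $\Phi\to0$ weakly.

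Call a product of copies of $P$, $P^\perp$, $\Phi$, and fixed smooth functions \emph{odd} if $\Phi$ occurs an odd number of times. An odd product equals $\Phi$ times a strongly convergent operator, so it tends weakly to $0$. Its trace against any fixed trace class operator therefore tends to $0$. For smooth $\chi$, the commutator $[\chi,P]$ is of trace class. Consequently, if $O$ is an odd product of trace class, we may move $\chi$ through the factors of $O$ in $\Tr(\chi O)$ at a cost of $o(1)$. Each passage through $\Phi$ replaces $\chi(w)$ by $\chi(1/w)$.

Choose a smooth $\vartheta$ with $\vartheta(1/w)=-\vartheta(w)$ and $\vartheta^2=1$ near $e^{\pm\pi i/3}$. Then $1=\vartheta^2+\chi_0+\chi_1$, where $\chi_i$ is supported in $\Gamma_i$ and invariant under $w\mapsto1/w$, and $\chi_0(1)=1$. Moving one factor $\vartheta$ through $O$ gives $\Tr(\vartheta^2O)=-\Tr(\vartheta^2O)+o(1)$, so this trace tends to $0$. The trace norm of a Hankel matrix is at most the sum of the absolute values of its entries, so Lemma \ref{L:osc} gives
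\[
\|P\chi_1\Phi P\|_1\to0,\qquad\|P^\perp\chi_0\Phi P^\perp\|_1\to0 .
\]
Now
\[
H-H^3=(P\Phi P)\Phi P^\perp\Phi P=-P\Phi(P^\perp\Phi P^\perp)\Phi P .
\]
We use the first form for $\chi_1$ and the second for $\chi_0$, and conclude that $\Tr\big((H-H^3)H^{2k}\big)\to0$. Finally,
\[
\Tr H=\sum_{k>0\text{ odd}}(\chi_0\phi)_k+o(1)=\frac{(\chi_0\phi)(1)-(\chi_0\phi)(-1)}2+o(1)=\frac12+o(1).
\]
This proves \eqref{E:half}.
\end{proof}

\subsection{Uniform bounds}
We record some properties of $R$ that hold for every $h$. By \eqref{E:JX}, the operator $Rx+xR$ has rank one, and
\[
RR^*=1-(1+x)^{-\frac12}\Pi(1+x)^{-\frac12}.
\]
Thus $\|R\|\le1$ and $\|1-RR^*\|_1\le1$. With $\varkappa:=\sqrt{1-x^2}$, we have $\varkappa R=R^*\varkappa$. Furthermore,
\begin{equation}\label{E:mubounds}
\int\frac{d\mu}{1+x}\le1,\qquad\mu([-\varepsilon,\varepsilon])\le2\varepsilon\quad(\varepsilon>0).
\end{equation}
The first bound holds because $RR^*\ge0$. The second follows on taking imaginary parts in \eqref{E:B} at $\xi=i\varepsilon$, where $|B|=1$.

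The functions $\alpha$ and $\beta$ are not smooth on $[-1,1]$, and we handle their singularities by a dyadic decomposition. Estimates of this type for general self-adjoint operators are due to Sobolev \cite{So}. On each of the intervals $(-1,0)$ and $(0,1)$ we use the coordinate
\[
y:=\log\frac{|x|}{\sqrt{1-x^2}}\in\R .
\]

\begin{definition}
A function $g$ is \emph{tame} if it is smooth on both intervals, and $g$ and its first two derivatives with respect to $y$ are $O(e^{-|y|/3})$.
\end{definition}

Fix a smooth $\chi\ge0$ supported in $[-1,1]$ with $\sum_{j\in\Z}\chi(y-j)=1$. We write $g_j:=g\,\chi(y-j)$ and $\widetilde g(x):=g(-x)$.

\begin{lemma}\label{L:tame}
Let $g$ be a fixed tame function. Uniformly in $h>0$ and $j\in\Z$, we have
\[
\|g_jR-R\widetilde g_j\|_1\ll e^{-\frac{|j|}3},\qquad\int\frac{|g_j|}{|x|v}\,d\mu\ll e^{-\frac{|j|}3}.
\]
If $g$ is odd, then also $\|Rg_jR+g_j\|_1\ll e^{-\frac{|j|}3}$.
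\end{lemma}

\begin{proof}
The bound for the integral follows from \eqref{E:mubounds} and $1/v\le1/(1+x)$.

Let $S$ be $R$ or $R^*$. Suppose that $f$ is supported within $O(\varepsilon)$ of a point $x_0$ and that $f^{(r)}\ll\varepsilon^{-r}$ for $r\le2$. Put $\eta(x):=\frac{x-x_0-i\varepsilon}{x-x_0+i\varepsilon}$, which has modulus one. As a function of $\eta$ on the unit circle, $f$ has bounded $C^2$-norm. Hence $f=\sum_kf_k\eta^k$ with $\sum_k|kf_k|\ll1$. Since $Sx+xS$ has rank one, the resolvent identity shows that $\eta S-S\widetilde\eta$ has rank at most one. Its norm is at most $2$, so $\|\eta^kS-S\widetilde\eta^{\,k}\|_1\le2|k|$. Therefore
\begin{equation}\label{E:scaled}
\|fS-S\widetilde f\|_1\ll1 .
\end{equation}
This applies to each of the two halves of $e^{|j|/3}g_j$, with $\varepsilon=\min(e^j,e^{-2j})$, and gives the first bound.

Now let $g$ be odd, and put $\rho:=\sum_{|i-j|\le1}\chi(y-i)$, which equals $1$ on the support of $g_j$. On the support of $\rho$ the function $\varkappa$ varies by a bounded factor, and the derivatives of $\log\varkappa$ in $y$ are bounded. We apply \eqref{E:scaled} first to $g_j$ and $R$, and then to $g_j/\varkappa$ and $R^*$. Up to errors of trace norm $O(e^{-|j|/3})$, we get
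\[
g_jR\equiv g_jR\rho=\frac{g_j}\varkappa R^*\varkappa\rho\equiv-R^*g_j .
\]
Multiply by $R$ on the left and use $\|1-RR^*\|_1\le1$.
\end{proof}

\subsection{Behavior near $q=1$}
Suppose that $\delta$ is real, odd, and tame, and that $\tau:=\tan\delta$ satisfies $|\tau|\le\frac12$. Set
\[
\cL_h(\delta):=\log\det(\cos\delta+\sin\delta\,R),\qquad K:=\tau R .
\]
Expanding $\log\cos\delta$ and $\log(1+K)$ in powers of $\tau^2$ and $K$ gives
\begin{equation}\label{E:series}
\cL_h(\delta)=\Tr(\delta R)+\Omega(K,\tau),\qquad\Tr(\delta R)=\int\frac{\delta}{2xv}\,d\mu,
\end{equation}
where
\[
\Omega(K,\tau):=\sum_{k\ge1}\Tr\left[\left(K^{2k}-(-\tau^2)^k\right)\left(\frac K{2k+1}-\frac1{2k}\right)\right].
\]
If $Z:=K^2+\tau^2$, then
\begin{equation}\label{E:tele}
K^{2k}-(-\tau^2)^k=\sum_{i=0}^{k-1}K^{2i}Z(-\tau^2)^{k-1-i}.
\end{equation}
So $\Omega(K,\tau)$ is defined for any operators $K,\tau$ of norm at most $\frac12$ for which $Z$ is of trace class, and its $k$-th term is $O(4^{-k}\|Z\|_1)$.

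\begin{proposition}\label{P:smooth}
If in addition $\delta\in C_c^\infty((-1,1))$, then as $h\to0$
\[
\cL_h(\delta)\to\cL(\delta):=\frac1{2\pi}\int_\R\frac{\delta(x)}x\,dx-\frac1{4\pi^2}\iint_{\R^2}\left(\frac{\delta(x)-\delta(x')}{x-x'}\right)^2dx\,dx' .
\]
\end{proposition}

\begin{proof}
The first term is the limit of $\Tr(\delta R)$, by Proposition \ref{P:measure}. In $\Omega$ we may conjugate by $(1-x)^{1/2}$, and so take $K=gJ$ with $g:=\tau/v$. Since $g\widetilde g=-\tau^2$, we then have
\[
Z=g(Jg-\widetilde gJ)J .
\]
The operator $Jg-\widetilde gJ$ has the kernel $\frac{g(x')-g(-x)}{x+x'}$, which is smooth and independent of $h$. Expand this kernel in Chebyshev polynomials as $\sum c_{ij}p_i(x)p_j(x')$, with $\sum|c_{ij}|<\infty$. By \eqref{E:tele}, each term of $\Omega$ is a finite combination of sums
\[
\sum_{i,j}c_{ij}\langle Op_i,p_j\rangle_{L^2(\mu)},
\]
in which $O$ is a product of copies of $J$ and fixed smooth functions.

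Because $J1=1$, we have for smooth $p$
\[
(Jp)(x)=p(-x)+\int\frac{p(x')-p(-x)}{x+x'}\,d\mu(x').
\]
The right-hand side lies in $C^\infty([-1,1])$. It converges in that space whenever $p$ converges there and $\mu$ converges weakly. Let $J_\infty$ be given by the same formula with $\mu_\infty$. Passing to the limit in inner products shows that $J_\infty$ extends to a self-adjoint involution of $L^2(\mu_\infty)$. It also shows that each term of $\Omega(gJ,\tau)$ tends to the corresponding term of $\Omega(gJ_\infty,\tau)$. By Lemma \ref{L:tame} the terms are $O(4^{-k})$ uniformly in $h$, so the sums converge as well.

The function \eqref{E:Binf} has purely imaginary boundary values on $(-1,1)$. Hence $\mathrm{p.v.}\int\frac{d\mu_\infty(x')}{x+x'}=1$ for $|x|<1$. Thus $J_\infty p=\cH(vp)$ on $(-1,1)$, where
\begin{equation}\label{E:Hil}
(\cH f)(x):=\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{f(x')}{x+x'}\,dx' .
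\end{equation}
Choose a compact interval in $(-1,1)$ that contains the support of $\tau$. All operators whose traces occur in $\Omega$ take values in the functions supported on this interval, so we may restrict to those functions. There, multiplication by $v$ is an isomorphism from $L^2(\mu_\infty)$ to $L^2(dx)$ that carries $gJ_\infty$ to $\tau\cH$. The limit of $\Omega$ is therefore $\Omega(\tau\cH,\tau)$, which is evaluated in Proposition \ref{P:Szego}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:gen} (1) and (2)]
Take $\delta:=\beta-\alpha$, so that $\sfa_1=\cos\delta$ and $\sfb_1=\sin\delta$. This function is odd, and for $x>0$ it equals $\arctan e^{y/3}-\arctan e^y$, so it is tame. With $u:=\cot\beta-\tan\beta$ we have $\tau=u/(u^2+2)$, so $|\tau|\le1/\sqrt8$. By \eqref{E:exact},
\[
\log\frac{T(q)}{G(q)}=\cL_h(\delta).
\]
Since $Z=\tau(R\tau R+\tau)$, Lemma \ref{L:tame} shows that both terms in \eqref{E:series} are bounded uniformly in $h$. This proves (1).

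For (2), put $\tau^{(\ell)}:=\sum_{|j|\le\ell}\tau_j$ and $\delta^{(\ell)}:=\arctan\tau^{(\ell)}$. Replacing $\delta$ by $\delta^{(\ell)}$ changes $K$ and $\tau$ by $O(e^{-\ell/3})$ in norm. By Lemma \ref{L:tame}, it changes $Z$ by $O(e^{-\ell/3})$ in trace norm, and $\Tr(\delta R)$ by $O(e^{-\ell/3})$. In view of \eqref{E:tele}, we get
\[
\cL_h(\delta)-\cL_h\big(\delta^{(\ell)}\big)\ll e^{-\frac\ell3}
\]
uniformly in $h$. Proposition \ref{P:smooth} now gives $\lim_{h\to0}\cL_h(\delta)=\lim_{\ell\to\infty}\cL(\delta^{(\ell)})$. The last limit is computed in Proposition \ref{P:value}.
\end{proof}

\subsection{Behavior near the other cube roots of unity}

\begin{proof}[Proof of Theorem \ref{T:gen} (3)]
Write $\sfa:=\sfa_\omega$, $\sfb:=\sfb_\omega$, and $\epsilon:=\sgn(x)$. Let $\equiv$ denote equality up to an operator whose trace norm is bounded uniformly in $h$. The function $\sfb$ is odd and tame. The function $\sfa-(1-x^2+\omega x^2)$ is even and tame, and $x^2R\equiv Rx^2$. Hence Lemma \ref{L:tame} gives
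\[
R\sfa\equiv\sfa R,\qquad R\sfb R\equiv-\sfb,\qquad\epsilon\sfb R\epsilon\equiv R\sfb\equiv-\sfb R .
\]
It follows that
\[
(\sfa+\sfb R)\,\epsilon(\sfa+\sfb R)\epsilon\equiv(\sfa+\sfb R)(\sfa-\sfb R)\equiv\sfa^2+\sfb^2=\cos^2\beta+\omega^2\sin^2\beta .
\]
The last function has modulus $(1-\frac34\sin^22\beta)^{1/2}\ge\frac12$. We take determinants and use $|\det(1+Y)|\le e^{\|Y\|_1}$. By \eqref{E:exact},
\[
\left|\frac{T(\omega q)}{G(q)}\right|^2\ll\prod_m\left(1-\tfrac34\sin^22\beta(\lambda_m)\right)^{\frac12}.
\]
By Proposition \ref{P:measure}, the number of $\lambda_m$ in $[\frac13,\frac23]$ tends to infinity. So the product tends to $0$, and part (1) completes the proof.
\end{proof}

\begin{corollary}\label{C:Tq}
As $h\to0$,
\[
T\big(e^{-\frac h6}\big)\sim\gamma_0\,h^{-\frac7{72}}\exp\left(\frac{\zeta(3)}{6h^2}+\frac{\pi^2}{8h}\right),
\]
where
\[
\gamma_0:=2^{-\frac14}3^{-\frac19}\left(\frac{\Gamma(\frac13)}{\Gamma(\frac23)}\right)^{\frac13}\exp\left(\frac{\zeta'(-1)}6+\frac{5\sqrt3}{4\pi}L(2,\chi_{-3})\right).
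\]
\end{corollary}

\begin{proof}
We rewrite \eqref{E:G} as
\[
G(q)^2=\frac{(Q;Q^2)_\infty}{(Q^{1/2};Q)_\infty^2}\cdot\frac{(Q^{2/3};Q)_\infty}{(Q^{1/3};Q)_\infty}\cdot\left(\frac{(Q;Q^3)_\infty}{(Q^2;Q^3)_\infty}\,\cP\right)^{\frac13},
\]
and use the classical formulas (see \cite{Me,Wr})
\[
(Q^a;Q)_\infty\sim\frac{\sqrt{2\pi}}{\Gamma(a)}h^{\frac12-a}e^{-\frac{\pi^2}{6h}}\quad(a>0),\qquad
\cP\sim h^{\frac1{12}}e^{\frac{\zeta(3)}{h^2}+\zeta'(-1)} .
\]
The three quotients are asymptotic to $2^{-\frac12}e^{\frac{\pi^2}{4h}}$, $\frac{\Gamma(1/3)}{\Gamma(2/3)}h^{-\frac13}$, and $\frac{\Gamma(2/3)}{\Gamma(1/3)}(3h)^{\frac13}$, respectively. Now apply Theorem \ref{T:gen} (2).
\end{proof}

\section{The Circle Method}\label{S:circle}

Given $n$, we work on the circle of radius $q=e^{-h/6}$ with
\[
h:=N^{-\frac13},\qquad\text{and set}\qquad s:=\frac{6\sqrt{\zeta(3)}}{h^2},\qquad\eta_0:=\frac{\pi^2}{8\sqrt{\zeta(3)}} .
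\]
It is convenient to use probabilistic language. Choose a totally symmetric $\varpi$ with probability $q^{|\varpi|}/T(q)$, and let $V:=|\varpi|$. Then
\begin{equation}\label{E:prob}
t(n)=q^{-n}\,T(q)\,\PP(V=n).
\end{equation}
With $\omega:=e^{2\pi i/3}$, define for $j=0,1,2$
\[
F_j(\theta):=\EE\left[\big(\omega^je^{i\theta}\big)^{V-n}\right]=\big(\omega^je^{i\theta}\big)^{-n}\,\frac{T(\omega^je^{i\theta}q)}{T(q)} .
\]

\subsection{Main arcs}

\begin{proposition}\label{P:mainarc}
As $n\to\infty$, locally uniformly for $u\in\C$,
\[
F_0(u/s)\to e^{i\eta_0u-\frac{u^2}2},\qquad F_1(u/s)\to0,\qquad F_2(u/s)\to0 .
\]
\end{proposition}

\begin{proof}
First let $u=-ir$ with $r$ real. Multiplying $q$ by $e^{r/s}$ replaces $h$ by $h-rh^2/\sqrt{\zeta(3)}$. Since $n=2\zeta(3)/h^3$, Corollary \ref{C:Tq} and Taylor's theorem give $F_0(-ir/s)\to e^{\eta_0r+r^2/2}$. The other two limits follow from Theorem \ref{T:gen} (3). In general $|F_j(\theta)|\le F_0(i\,\mathrm{Im}\,\theta)$, so the entire functions $F_j(u/s)$ are locally uniformly bounded. Vitali's theorem gives the claim.
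\end{proof}

\subsection{Error arcs}
The next bound uses the three legs of $\varpi$ along the coordinate axes. Far from the origin, a leg is a symmetric plane partition with a restricted base.

\begin{proposition}\label{P:errorarc}
For every $M\ge1$ there is a $c>0$ such that, for $|\theta|\le Mh$ and $j=0,1,2$,
\[
F_j(\theta)\ll_Me^{-c\theta^2/h^4}+e^{-1/h}.
\]
\end{proposition}

\begin{proof}
We may assume that $\theta\ne0$ and that $h$ is small. Let $L:=\lceil20/h\rceil$, and let $\mathcal E$ be the event that $(L+1,L+1,1)\notin\varpi$. If $\mathcal E$ fails, then $|\nu^{(1)}|>L^2$. Removing the first shell leaves a translate of a totally symmetric plane partition, and so
\[
\PP(\mathcal E^c)\le\sum_{|\nu|>L^2}q^{|\nu|}\le\frac{q^{L^2/2}}{(q^{1/2};q^{1/2})_\infty}\le\exp\left(-\frac{hL^2}{12}+\frac{2\pi^2}h\right)\le e^{-1/h}.
\]
Let $T_L$ and $\cC_L$ be the parts of the sums $T(q)$ and $\cC$ with $\varpi\subset[1,L]^3$. Lemma \ref{L:minors} gives $T(q)\ge\sqrt\cC$, and with the Cauchy--Schwarz inequality it gives $T_L\le2^L\sqrt{\cC_L}$. By \eqref{E:MRR}, $\cC_L\le(1-Q^{3L})^{L^2/2}\,\cC$. Thus there is an absolute constant $c_0>0$ with
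\begin{equation}\label{E:box}
T_L\le e^{-c_0/h^2}\,T(q).
\end{equation}

On $\mathcal E$, no cell has two coordinates larger than $L$. So $\varpi$ is the disjoint union of $\varpi_0:=\varpi\cap[1,L]^3$ and three copies of a symmetric plane partition $\varrho$. The only constraint on $\varrho$ is that its base lies in the top face of $\varpi_0$.

The RSK correspondence \cite[Section 7.20]{EC2} identifies $\varrho$ with a finitely supported symmetric matrix $(m_{ab})_{a,b\ge1}$ of nonnegative integers, in such a way that $|\varrho|=\sum(a+b-1)m_{ab}$. The diagonal slices of $\varrho$ are the RSK shapes of the submatrices with $a\ge r$, for $r\ge1$. By Schensted's theorem, the number of parts of such a shape is the length of a longest chain of nonzero entries along which $a$ strictly increases and $b$ strictly decreases. Hence the base of $\varrho$ depends only on the support
\[
\Sigma:=\{(a,b):a\le b,\ m_{ab}>0\}.
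\]
Give the pair $(a,b)$ the weight $k=6(a+b-1)$ if $a<b$, and $k=3(2a-1)$ if $a=b$. At most $k$ pairs have weight $k$, and $V=|\varpi_0|+\sum_\Sigma km_{ab}$. Conditionally on $\mathcal E$, $\varpi_0$, and $\Sigma$, the numbers $m_{ab}-1$ with $(a,b)\in\Sigma$ are independent geometric variables with ratios $q^k$. All weights are multiples of $3$, so the conditional expectation of $(\omega^je^{i\theta})^V$ has modulus
\begin{equation}\label{E:cond}
\prod_\Sigma\frac{1-q^k}{|1-q^ke^{ik\theta}|}\le\prod_\Sigma\left(1+4q^k\sin^2\frac{k\theta}2\right)^{-\frac12}.
\end{equation}

Let $Y\ge1$ and $0<\varepsilon<1$. Call a pair \emph{good} if its weight satisfies $k\le Y/h$ and $|\sin(k\theta/2)|\ge\varepsilon|\theta|/h$, and \emph{bad} otherwise. The probability that $\mathcal E$ holds and $\Sigma$ has fewer than $\varepsilon/h^2$ good pairs is at most
\begin{equation}\label{E:few}
\frac{T_L}{T(q)}\cdot\prod_{\text{bad pairs}}\frac1{1-q^k}\cdot\varepsilon^{-\varepsilon/h^2}\prod_{\text{all pairs}}\left(1+\frac{\varepsilon q^k}{1-q^k}\right).
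\end{equation}
A bad weight $k\le Y/h$ lies within $\pi\varepsilon/h$ of a multiple of $2\pi/|\theta|$, so there are $\ll YM(1+\varepsilon/h)$ such weights. We also have $-k\log(1-q^k)\ll h^{-1}e^{-hk/12}$ and $\log(1+u)\le\sqrt u$ for $u\ge0$. Together with \eqref{E:box}, these show that the logarithm of \eqref{E:few} is at most
\[
\frac1{h^2}\left(-c_0+O\left(e^{-Y/12}+YM(h+\varepsilon)+\sqrt\varepsilon\right)\right).
\]
Choose $Y$ large and then $\varepsilon$ small, so that this is at most $-c_0/(2h^2)$. In the remaining case $\Sigma$ has at least $\varepsilon/h^2$ good pairs, and \eqref{E:cond} is at most $e^{-c\theta^2/h^4}$.
\end{proof}

\subsection{Monotonicity and the proof of the main theorem}

\begin{lemma}\label{L:mono}
For $n\ge1$, we have $t(n+3)\ge t(n)$.
\end{lemma}

\begin{proof}
Add one cell at the end of each of the three axes of $\varpi$. This preserves total symmetry, and it is undone by removing the last cell of each axis.
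\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $f$ be an integrable function of the form $f(y)=\int g(\theta)e^{i\theta y}d\theta$, with $g$ continuous and compactly supported. Then
\[
\sum_{k\equiv n\ (\mathrm{mod}\ 3)}\PP(V=k)f\big(h(k-n)\big)=\frac1{3hs}\sum_{j=0}^2\int_\R g\left(\frac u{hs}\right)F_j\left(\frac us\right)du .
\]
Here $hs\asymp1/h$. By Propositions \ref{P:mainarc} and \ref{P:errorarc} and dominated convergence,
\begin{equation}\label{E:window}
3hs\sum_{k\equiv n\ (\mathrm{mod}\ 3)}\PP(V=k)f\big(h(k-n)\big)\to\frac{e^{-\eta_0^2/2}}{\sqrt{2\pi}}\int_\R f(y)\,dy .
\end{equation}
The indicator of an interval lies between two such functions $f$ whose integrals are arbitrarily close; one may take the Beurling--Selberg functions \cite{Va}. So \eqref{E:window} also holds for the indicators of $[0,\varepsilon]$ and $[-\varepsilon,0]$, for any $\varepsilon>0$.

In either case the sum has $\sim\varepsilon/(3h)$ terms. By Lemma \ref{L:mono}, each term is at least $e^{-\varepsilon/6}\PP(V=n)$ in the first case, and at most $e^{\varepsilon/6}\PP(V=n)$ in the second. Letting $n\to\infty$ and then $\varepsilon\to0$, we obtain
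\[
\PP(V=n)\sim\frac{e^{-\eta_0^2/2}}{s\sqrt{2\pi}} .
\]
Since $q^{-n}=e^{\zeta(3)/(3h^2)}$, equation \eqref{E:prob} and Corollary \ref{C:Tq} give
\[
t(n)\sim\frac{\gamma_0\,e^{-\frac{\pi^4}{128\zeta(3)}}}{6\sqrt{2\pi\zeta(3)}}\,h^{\frac{137}{72}}\exp\left(\frac{\zeta(3)}{2h^2}+\frac{\pi^2}{8h}\right).
\]
With $h=N^{-1/3}$, this is the statement of the theorem.
\end{proof}

\appendix
\section{Evaluation of the limiting determinant}

Here we supply the two evaluations that were used in Section \ref{S:asymp}. The first is a relative of the strong Szeg\H{o} theorem, and we derive it from the following result.

\begin{theorem*}[Ehrhardt \cite{Eh}]
If $X$ and $Y$ are bounded operators on a Hilbert space and $[X,Y]$ is of trace class, then $e^Xe^Ye^{-X-Y}-1$ is of trace class, and
\[
\det\left(e^Xe^Ye^{-X-Y}\right)=\exp\left(\tfrac12\Tr[X,Y]\right).
\]
\end{theorem*}

Let $P_\pm$ be the projections of $L^2(\R)$ onto the Hardy spaces of the upper and lower half-planes. Put $S:=P_+-P_-$ and $(Ff)(x):=f(-x)$. The operator \eqref{E:Hil} is $\cH=-iSF$. Since $FS=-SF$, it is a self-adjoint involution. We use the standard fact that $[f,S]$ is of trace class for $f\in C_c^\infty(\R)$. For odd $f$ this says that $f\cH+\cH f$ is of trace class, and then so is $(f\cH)^2+f^2$.

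\begin{proposition}\label{P:Szego}
Suppose that $\delta\in C_c^\infty(\R)$ is real and odd, and that $\tau=\tan\delta$ satisfies $|\tau|\le\frac12$. Then
\[
\Omega(\tau\cH,\tau)=-\frac1{4\pi^2}\iint_{\R^2}\left(\frac{\delta(x)-\delta(x')}{x-x'}\right)^2dx\,dx' .
\]
\end{proposition}

\begin{proof}
Let $K:=\tau\cH$. By its definition, $\Omega$ is the trace of the sum of the three operators
\[
\log\cos\delta,\qquad\log(1+K),\qquad-\delta\cH .
\]
Up to operators of trace class, these equal $-\frac12\log(1-K^2)$, $\log(1+K)$, and $-\operatorname{artanh}K$, which commute and have sum zero. We have $\det(e^{X+Y}e^{-X})=e^{\Tr Y}$ whenever $X$ is bounded and $Y$ is of trace class. Therefore
\begin{equation}\label{E:Omega}
e^\Omega=\det\left((\cos\delta+\sin\delta\,\cH)\,e^{-\delta\cH}\right).
\end{equation}

Let $\delta_\pm$ be the bounded functions $P_\pm(\delta)$, and put
\[
X:=i(\delta_+-\delta_-),\qquad Y:=-2i(\delta_+P_+-\delta_-P_-).
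\]
Then $X+Y=-i\delta S$. Multiplication by $\delta_\pm$ preserves the range of $P_\pm$, so
\[
e^{\pm X}e^{\pm Y}=e^{\mp i\delta}P_++e^{\pm i\delta}P_-=\cos\delta\mp i\sin\delta\,S .
\]
Since $\delta$ is odd, $\delta_+(-x)=-\delta_-(x)$, and so $X$ and $Y$ commute with $F$. Considering the two eigenspaces of $F$ separately, we find that
\[
e^{XF}e^{YF}=\cos\delta+\sin\delta\,\cH,\qquad XF+YF=\delta\cH .
\]
The commutator $[XF,YF]=-i\delta[X,S]$ is of trace class, because the operators $[\delta_\pm,S]$ are the two off-diagonal blocks of $[\delta,S]$. Ehrhardt's theorem and \eqref{E:Omega} give $e^\Omega=\exp(\frac12\Tr[X,Y])$.

Now replace $\delta$ by $r\delta$ with $0\le r\le1$. As $X$ and $Y$ are linear in $\delta$, continuity shows that $\Omega$ is a constant multiple of $r^2$. We read off this constant from the series for $\Omega$ as $r\to0$, and obtain
\[
\Omega=-\tfrac12\Tr\left((\delta\cH)^2+\delta^2\right)=-\tfrac14\Tr\left((\delta\cH+\cH\delta)^2\right).
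\]
The self-adjoint operator $\delta\cH+\cH\delta$ has the kernel $\frac{\delta(x)+\delta(x')}{\pi(x+x')}$, and the claim follows.
\end{proof}

\begin{proposition}\label{P:value}
For the truncations $\delta^{(\ell)}$ of $\beta-\alpha$ defined in Section \ref{S:asymp}, we have
\[
\lim_{\ell\to\infty}\cL\big(\delta^{(\ell)}\big)=\frac1\pi\int_0^{\frac\pi3}\frac{\theta\,d\theta}{\sin\theta}=\frac{5\sqrt3}{4\pi}L(2,\chi_{-3})-\frac{\log3}6 .
\]
\end{proposition}

\begin{proof}
First let $\delta$ be smooth and odd, with compact support in $0<|x|<1$. Write $\delta(x)=\Delta(y)$ for $0<x<1$, and $\widehat\Delta(k):=\int\Delta(y)e^{iky}dy$. By Douglas's formula, the double integral in $\cL(\delta)$ is $2\pi$ times the Dirichlet integral of the harmonic extension of $\delta$ to the upper half-plane. This extension vanishes on the imaginary axis. The map $x\mapsto y$ sends the first quadrant conformally onto the strip $0<\mathrm{Im}\,y<\frac\pi2$, where the boundary values are $\Delta$ and $0$. Solving this Dirichlet problem by the Fourier transform gives
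\begin{equation}\label{E:Ly}
\cL(\delta)=\frac1\pi\int_\R\frac{\Delta(y)}{1+e^{2y}}\,dy-\frac1{2\pi^2}\int_\R k\coth\left(\frac{\pi k}2\right)\big|\widehat\Delta(k)\big|^2dk .
\end{equation}
The right-hand side is continuous on $L^1(\R)\cap W^{1,2}(\R)$. Hence the required limit is \eqref{E:Ly} for
\[
\Delta(y)=\arctan e^{y/3}-\arctan e^y .
\]

We have $\Delta'(y)=\frac16\sech\frac y3-\frac12\sech y$. Its Fourier transform is $-\frac\pi2g(\frac{\pi k}2)$, where
\[
g(u):=\sech u-\sech3u=\frac{4\sinh^2u}{\cosh3u}.
\]
The second term of \eqref{E:Ly} is therefore $-\frac14\int_0^\infty g(u)^2\coth u\,\frac{du}u$. Since $\Delta$ is odd, the first term equals $-\frac1{2\pi}\int\Delta(y)\tanh y\,dy$. The derivative of $\tanh y$ has Fourier transform $\pi k/\sinh\frac{\pi k}2$, so by Parseval's formula the first term is $\frac14\int_0^\infty\frac{g(u)}{\sinh u}\frac{du}u$. Using $1-g(u)\cosh u=\cosh u/\cosh3u$, we find that the sum of the two terms is
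\[
\frac12\int_0^\infty\frac{\sinh2u}{u\cosh^23u}\,du
=\frac12\int_0^{\frac23}\!\!\int_0^\infty\frac{\cosh au}{\cosh^2u}\,du\,da
=\frac12\int_0^{\frac23}\frac{\pi a/2}{\sin(\pi a/2)}\,da .
\]
This is the first expression in the statement. Finally, integration by parts and the Fourier series of $\log\tan\frac\theta2$ give
\[
\int_0^{\frac\pi3}\frac{\theta\,d\theta}{\sin\theta}=\frac\pi3\log\tan\frac\pi6+2\sum_{k\ge1\text{ odd}}\frac{\sin(k\pi/3)}{k^2}
=-\frac\pi6\log3+\frac{5\sqrt3}4L(2,\chi_{-3}).\qedhere
\]
\end{proof}

\end{document}
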